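\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{defn*}{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathrm{Sm}}
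\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\kos}{/\!\!/}
\newcommand{\tv}{\tilde v}

\title{$K(1)$-local motives and Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the category of $K(1)$-local localizing motives over a commutative $\Z[\frac1p]$-algebra $A$ lies over a Berkovich space. Every $f\in A$ has a valuation, which is a continuous function on the smashing spectrum of this category, and we determine exactly which systems of values occur. It follows that if $A$ is noetherian and is not a finite product of fields, then $K(1)$-local motives over $A$ are not cellular, are not detected by their étale $K$-theory sheaves, and are not generated by schemes and connective algebras. We also show that over a smooth base the motive of a Koszul quotient remembers exactly the integral closure of the ideal, and we compute the $K$-theory of the level sets of the valuation.
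\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection*{Background}
By Thomason's work \cite{Tho}, the $K(1)$-local $K$-theory of a $\Z[\frac1p]$-scheme is governed by its étale cohomology. In particular, it does not see nilpotents. In his study of Azumaya algebras \cite{Ram25}, Ramzi proves Künneth formulas for this invariant with coefficients in arbitrary stable categories. These can be read as statements about the category $\M_A$ of $K(1)$-local localizing motives over a ring $A$: they say that certain motives are \emph{cellular}, that is, built from the unit by colimits and shifts.

Ramzi suggests that the failure of cellularity is explained by the geometry and arithmetic of the base, and he conjectures that all of $\M_{\Qbar}$ is cellular \cite[Conjecture 3.4]{Ram25}. Over a general base, this suggests that a motive $M$ should be recoverable from its étale sheaf of $K$-theory spectra $\mathcal K_M$.

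We show that $\M_A$ carries a geometry which the étale site does not see. The space which describes it is the following.

\begin{defn*}
Let $V$ be the valuation ring of a field with a real valuation $w$, and let $\varpi\in V$ satisfy $w(\varpi)=1$. Then $\min(1,w)$ is a well defined function on $V/\varpi$. A \emph{truncated valuation} on a ring $A$ is a function $A\to[0,1]$ obtained by composing such a function with a ring map $A\to V/\varpi$. We write $\B(A)\subset[0,1]^A$ for the space of truncated valuations.
\end{defn*}

This is a compact Hausdorff space. Geometrically, one embeds $\Spec(A)$ in an affine space, takes the closed Berkovich tube of a fixed radius around it, and forgets all absolute values smaller than that radius. For example, $\B(\Qbar[x])$ is a star with one edge for each element of $\Qbar$, and $\B(\Qbar[x]/x^m)$ is the interval $[\frac1m,1]$.

The idempotent algebras of $\M_A$ are the closed subspaces of a locale, the \emph{smashing spectrum} $\Sm(\M_A)$. Write $\U(B)\in\M_A$ for the motive of an $A$-algebra $B$, and $A\kos f$ for the derived quotient of $A$ by $f$. Our main result is:

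\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
There is a unique family of maps of locales
\[\nu_A:\Sm(\M_A)\to\B(A),\]
natural in the commutative $\Z[\frac1p]$-algebra $A$, such that the preimage of $\{v(f)=1\}$ is $\U(A\kos f)$ for every $f\in A$. The preimage of $\{v(f)=0\}$ is $\U(A[\frac1f])$, and every fiber of $\nu_A$ is nonempty.
\end{thmx}

Thus every closed subset of $\B(A)$ has a motive, and distinct closed subsets have distinct motives. Algebraic geometry supplies the values $0$ and $1$ of $v(f)$. The theorem fills in the interval between them, and this has the following consequence.

\begin{thmx}[Theorem \ref{thm:noncell}]\label{thmB}
Let $A$ be a noetherian $\Z[\frac1p]$-algebra which is not a finite product of fields.
\begin{enumerate}
\item There is a nonzero $\Phi\in\M_A$ which vanishes over every field, and whose $K$-theory vanishes over every qcqs $A$-scheme. In particular $\mathcal K_\Phi=0$.
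\item The motives of qcqs $A$-schemes and of connective $\mathbb E_1$-$A$-algebras do not generate $\M_A$ under colimits and shifts. In particular $\M_A$ is not cellular.
\end{enumerate}
\end{thmx}

This applies to the dual numbers over $\Qbar$, which have the same étale site and the same $K(1)$-local $K$-theory as $\Qbar$.

\begin{rmk*}
We do not decide Ramzi's conjecture over $\Qbar$ itself. For a field, $\B$ is a point and our obstruction vanishes. Theorem \ref{thmB} shows that fields are the only connected noetherian rings over which a statement of this kind can hold, even étale locally.
\end{rmk*}

Theorem \ref{thmA} also says how much of a nilpotent structure a motive remembers.

\begin{cor*}[Corollary \ref{cor:closure}]
Let $A$ be smooth over $\Z[\frac1p]$ or over a field of characteristic $0$. Two Koszul quotients $A\kos(f_1,\dots,f_r)$ and $A\kos(g_1,\dots,g_s)$ have equivalent motives in $\M_A$ if and only if the ideals $(f_i)$ and $(g_j)$ have the same integral closure.
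\end{cor*}

Finally, the new motives have the $K$-theory that one expects from the étale cohomology of the corresponding analytic spaces. We write $\KK(M)=\map(\one,M)$.

\begin{thmx}[Theorem \ref{thm:tubes}]\label{thmC}
Let $A$ be a smooth domain over a field of characteristic $\neq p$, let $f\in A$ be nonzero, and let $0<r<1$. Then
\[\KK\{v(f)\geq r\}\simeq L_{K(1)}K(A/f),\qquad \KK\{v(f)\leq r\}\simeq L_{K(1)}K(A[\tfrac1f]),\]
and $\KK\{v(f)=r\}\simeq L_{K(1)}K(A^h[\frac1f])$, where $A^h$ is the henselization of $A$ along $f$.
\end{thmx}

Here is the idea of the proof of Theorem \ref{thmA}. Homotopy invariance makes $\U(A\kos f^m)$ idempotent, and we regard it as the closed disc $\{v(f)\geq\frac1m\}$. A computation with Koszul complexes shows that the map from the motive of each disc to that of the next smaller one is trace class. After adjoining roots of $f$ the radii become dense, and the duals of the closed discs assemble into open discs. This yields a continuous function $v(f)$. Inclusions of closed subspaces can be checked after blowing up a regular scheme, and this gives both the axioms of a valuation and the descent back to $A$. That every truncated valuation occurs comes from connectedness: over a valuation ring, $v(\varpi)$ has to pass from $0$ on the generic point to $1$ on the closed point.

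\subsection*{Related works}
The closest earlier result is due to Efimov \cite{Efi}. He computes the refined periodic cyclic homology of $\mathbb Q$ over $\mathbb Q[x]$ as an algebra of overconvergent functions, and deduces that the universal $\mathbb A^1$-invariant localizing invariant over $\mathbb Q[x]$ is not truncating. This computation suggested the picture developed here. It is rational, so it gives no information $K(1)$-locally, and our proof uses no realization functor. Efimov also shows that the category of all localizing motives is not generated by connective rings. Failures of compact generation are proved in \cite{Efi} and \cite{Ram26}.

Trace class maps between quotients of a ring, and the passage from a tower of idempotent algebras to the colimit of their duals, are used by Meyer and Wagner \cite{MW}, following Efimov and Scholze. Valuations on a smashing spectrum are modeled on the norms of Clausen and Scholze \cite{CS,AnSt}. The adjunction between sheaves and smashing spectra is due to Aoki \cite{Aok}. Scholze's Berkovich motives \cite{Sch} are a theory of motives of analytic spaces, whereas here the analytic space is extracted from motives over a discrete ring. Spaces of valuations over a trivially valued base go back to Berkovich \cite{Ber} and Thuillier \cite{Thu}.

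\subsection*{Sectionwise outline}
Section \ref{sec:idem} studies the motives of Koszul quotients. Section \ref{sec:val} constructs the valuation of a function. Theorem \ref{thmA} is proved in Section \ref{sec:berk}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:K}. Section \ref{sec:ex} treats the affine line, the dual numbers and the node.

\subsection*{Conventions}
Categories are $\infty$-categories, tensor products are derived, and $K$-theory is nonconnective. We fix a prime $p$, at which $K(1)$-localization is taken, and an auxiliary prime $\ell\neq p$.
\begin{itemize}
\item We put $\Lambda=\Z[\frac1p]$ and $R=\Lambda[x]$. Unless stated otherwise, rings are ordinary commutative $\Lambda$-algebras and schemes are qcqs $\Lambda$-schemes.
\item $\Mot_X$ is the target of the universal finitary localizing invariant of $\Perf(X)$-linear categories \cite{BGT,HSS}, and $\M_X=\Mot_X\otimes\Sp_{K(1)}$. We write $\U$ for the motive in $\M_X$ of a linear category, an algebra or an $X$-scheme.
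\item For $f\in A$ we put $A\kos f=A\otimes_RR/x$, where $x\mapsto f$. We use the same notation for functions on schemes, and iterate it for sequences.
\item A \emph{valuation} on a ring $A$ is a function $w:A\to[0,\infty]$ with $w(0)=\infty$, $w(1)=0$, $w(ab)=w(a)+w(b)$ and $w(a+b)\geq\min(w(a),w(b))$.
\item $\Coh$ is the bounded derived category of coherent sheaves, and $\Perf_f$ is the category of perfect complexes supported on the zero locus of $f$.
\end{itemize}

\section{Idempotent motives}\label{sec:idem}
\subsection{Recollections}

\begin{recoll}\label{rec:mot}
We use the following properties of motives.
\begin{enumerate}
\item The functor $\U$ is symmetric monoidal, preserves filtered colimits and sends exact sequences to cofiber sequences. Its image generates $\M_X$ under colimits and shifts. The unit of $\Mot_X$ is compact and corepresents $K$-theory \cite{BGT,HSS}. Hence $\KK=\map(\one,-):\M_X\to\Sp_{K(1)}$ preserves colimits, and $\KK(\U(C))\simeq L_{K(1)}K(C)$.
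\item For $\pi:Y\to X$, extension and restriction of scalars of linear categories induce an adjunction $\pi^*:\M_X\rightleftarrows\M_Y:\pi_*$ of colimit-preserving functors, with $\pi^*$ symmetric monoidal. We have $\pi_*\pi^*M\simeq M\otimes\U(Y)$, and $\pi_*$ satisfies base change for Tor-independent pushouts of rings. Both statements already hold for linear categories.
\item The map $\one\to\U(\mathbb A^1_X)$ is an equivalence. Indeed, $K(C)/p\simeq K(C[s])/p$ for every $\Lambda$-linear category $C$ \cite{Tab}. Since $\Mot_\Lambda$ is rigid \cite{Efi}, the functors $K(C\otimes-)$ are jointly conservative on it, so $\one\to\U(\Lambda[s])$ is an equivalence modulo $p$.
\end{enumerate}
\end{recoll}

\begin{recoll}\label{rec:sm}
Let $\M$ be a stable presentably symmetric monoidal category. An \emph{idempotent algebra} is a map $\one\to Z$ which becomes an equivalence after tensoring with $Z$. Idempotent coalgebras $O\to\one$ are defined dually, and the two notions are exchanged by taking fibers and cofibers. They are the closed and the open subspaces of a locale $\Sm(\M)$, and colimit-preserving symmetric monoidal functors induce maps of locales; see \cite[Lecture V]{CS} and \cite{Aok}.

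We identify a closed or open subspace with the corresponding object. Intersection is the tensor product, a filtered intersection of closed subspaces is a colimit, and the empty subspace is $0$. An object $M$ is a $Z$-module exactly when $M\to M\otimes Z$ is an equivalence. We have $O\subset Z$ if and only if $O$ is a $Z$-module, and $Z\subset O$ if and only if $O\otimes Z\to Z$ is an equivalence. If $O\otimes M\to M$ is an equivalence, then every map $M\to\one$ lifts uniquely to $O$.
\end{recoll}

\begin{recoll}\label{rec:tc}
A map $g:M\to M'$ is \emph{trace class} if there are an object $N$ and maps $e:M\otimes N\to\one$ and $\delta:\one\to N\otimes M'$ with $g\simeq(e\otimes M')\circ(M\otimes\delta)$. Such maps form an ideal under composition and are preserved by symmetric monoidal functors. If $\cdots\to M_2\to M_1$ is a tower of trace class maps, then
\[\operatorname*{colim}_i\,M_i^\vee\otimes N\longrightarrow\operatorname*{colim}_i\,\uHom(M_i,N)\]
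is an equivalence for every $N$, because the two systems interleave \cite[Lecture VIII]{CS}. Here $M^\vee=\uHom(M,\one)$.
\end{recoll}

\subsection{Koszul quotients}
\begin{nota}
For a function $f$ on a scheme $X$, we put $D(f)=\U(\OO_X\kos f)\in\M_X$. Its formation commutes with arbitrary pullback.
\end{nota}

\begin{lm}\label{lm:koszul}
The algebra $D(f)$ is idempotent, $D(0)=\one$ and $D(1)=0$. If $g$ lies in the ideal $(f_1,\dots,f_r)$ of a ring $A$, then $D(f_1)\cap\dots\cap D(f_r)\subset D(g)$.
\end{lm}
\begin{proof}
The algebra $\Lambda\kos0$ is exterior on a class $\xi$ of degree $1$. The map $\xi\mapsto s\xi$ is a polynomial homotopy between its identity and its projection to $\Lambda$. So $\one\to D(0)$ is an equivalence by Recollection \ref{rec:mot}(3). Clearly $D(1)=0$.

Put $B=A\kos(f_1,\dots,f_r)$. Since $g=0$ in $\pi_0B$, we have $B\otimes_AA\kos g\simeq B\otimes_AA\kos0$ as $B$-algebras. Therefore $\U(B)\to\U(B)\otimes D(g)$ is an equivalence. The case $r=1$ and $g=f_1=x\in R$ gives idempotence, and the general case gives the inclusion.
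\end{proof}

In particular, $D(f)\subset D(g)$ whenever $f$ divides $g$. To obtain further inclusions we pass to covers. We call a finite family of maps $Y_j\to X$ \emph{conservative} if the functors $\M_X\to\M_{Y_j}$ are jointly conservative. Inclusions and equalities of closed or open subspaces can be checked on such a family.

\begin{lm}\label{lm:covers}
\begin{enumerate}
\item A finite cover by quasi-compact open subschemes is conservative.
\item Let $A$ be a regular noetherian domain and let $\pi:Y\to\Spec(A)$ be proper and generically finite of degree prime to $p$. Then $\one\to\U(Y)$ has a retraction in $\M_A$. In particular $\pi$ is conservative.
\end{enumerate}
\end{lm}
\begin{proof}
(1) If $M$ vanishes on $Y_j\subset X$, then $M\otimes\U(Y_j)=0$. By the localization sequence, $M\simeq M\otimes\U(C_j)$, where $C_j$ is the category of perfect complexes supported on $X\setminus Y_j$. The tensor product of all the $C_j$ is zero.

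(2) The pushforward is an $A$-linear functor $\Perf(Y)\to\Perf(A)$. The resulting composite $\one\to\U(Y)\to\one$ is the class of $R\Gamma(Y,\OO)$ in $K_0(A)$. This class is the degree plus a nilpotent element, so it is invertible $K(1)$-locally. Hence $M$ is a retract of $\pi_*\pi^*M$, naturally in $M$.
\end{proof}

\begin{lm}\label{lm:blowup}
Let $N\geq1$, let $i,j\geq0$ with $i+j=N$, and let $b\geq N$. Over $\Lambda[s,t]$ we have
\begin{enumerate}
\item $D(s^N)\cap D(t^N)\subset D(s^it^j)\subset D(s^N)\cup D(t^N)$;
\item $D(s^N-t^N)\cap D(s^b)\subset D(t^b)$.
\end{enumerate}
\end{lm}
\begin{proof}
By Lemma \ref{lm:covers}, we may check this on the two standard charts of the blow-up of the ideal $(s,t)$. On each chart we apply Lemma \ref{lm:koszul}.

On the chart $t=sz$ we have $s^N\mid s^it^j\mid t^N$ and $s^b\mid t^b$, which gives both claims. On the chart $s=tz$, claim (1) follows by symmetry. Modulo $s^N-t^N$ we have $t^N\equiv t^Nz^N$. Since $b\geq N$, it follows that $t^b\equiv t^bz^{Nb}$, which is a multiple of $s^b=t^bz^b$. This gives (2).
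\end{proof}

\subsection{A trace class map}
Write $R_m=R/x^m$. Every object of $\Coh(R_m)$ is perfect over $R$, so there is an $R$-linear pairing
\[e:\Perf(R_m)\otimes_R\Coh(R_m)\to\Perf(R),\qquad(P,N)\mapsto P\otimes_{R_m}N.\]

\begin{prop}\label{prop:tc}
For $m\geq1$, there is an object $\delta\in\Coh(R_{m+1})\otimes_R\Perf(R_m)$ whose contraction with $e$ is the base change functor $\Perf(R_{m+1})\to\Perf(R_m)$. In particular, $D(x^{m+1})\to D(x^m)$ is trace class.
\end{prop}
\begin{proof}
Let $T=R_{m+1}\otimes_RR_m$. The external product
\[\Coh(R_{m+1})\otimes_R\Perf(R_m)\to\Mod_T\]
is fully faithful. Indeed, on generators it induces the maps
\[\map_{R_{m+1}}(N,N')\otimes_RR_m\to\map_{R_{m+1}}(N,N'\otimes_RR_m),\]
which are equivalences because $R_m$ is perfect over $R$. The contraction of an object with $e$ is the functor given by the corresponding bimodule. So we have to show that the $T$-module $R_m$ lies in the image. We show that it lies in the thick subcategory generated by $Q=R_m\otimes_RR_m$.

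As an algebra over its second factor $R_m$, the ring $T$ is exterior on a class $\xi$ of degree $1$. Hence $\Ext^*_T(R_m,R_m)=R_m[u]$ with $u\in\Ext^2$. The module $Q$ has two nonzero homotopy groups, $\pi_0Q=R_m$ and $\pi_1Q=(x^m)/(x^{2m})\cong R_m$. The class $\xi$ maps to $\pm x^{m+1}\in\pi_1Q$, so it acts from $\pi_0Q$ to $\pi_1Q$ as multiplication by $\pm x$. Thus $Q$ is the fiber of the map $\theta=\pm xu:R_m\to\Sigma^2R_m$.

Now $\theta^m=\pm x^mu^m=0$. The fiber of $\theta^m$ is an iterated extension of shifts of $Q$, and it has $R_m$ as a retract.
\end{proof}

\section{The valuation of a function}\label{sec:val}
\subsection{Functions with roots}
Let $R_\infty=\Lambda[x^{1/\ell^\infty}]$, and let $S$ be the set of positive elements of $\Z[\frac1\ell]$. For $a\in S$ we write $D_a=D(x^a)\in\M_{R_\infty}$. These closed subspaces increase with $a$.

\begin{prop}\label{prop:tv}
There is a unique continuous map $\tv:\Sm(\M_{R_\infty})\to[0,\infty]$ such that $\{\tv\geq\frac1a\}=D_a$ for all $a\in S$.
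\end{prop}
\begin{proof}
Uniqueness holds because $S$ is dense in $(0,\infty)$.

If $a<b$, then $x^a=s^m$ and $x^b=s^{m'}$ with $m<m'$ for a suitable root $s$ of $x$. So $D_b\to D_a$ is trace class by Proposition \ref{prop:tc}. Put
\[O_b=\operatorname*{colim}_{c<b}D_c^\vee,\]
with the map $O_b\to\one$ dual to the units. For $a<b$, Recollection \ref{rec:tc} gives
\[O_b\otimes D_a\simeq\operatorname*{colim}_{a\leq c<b}\uHom(D_c,D_a)\simeq D_a,\]
where the last step uses that $D_a$ is a $D_c$-module. So $O_b\otimes M\to M$ is an equivalence for every $D_a$-module $M$ with $a<b$. The object $O_b$ is a colimit of such modules. Hence it is an idempotent coalgebra, and also a $D_b$-module. We have obtained open subspaces with
\[D_a\subset O_b\subset D_b\qquad\text{for }a<b.\]
Urysohn's construction, which is valid for locales \cite[IV.1.4]{Joh}, now gives a continuous map $\tv$ to $[0,\infty]$ with $\{\tv\geq\frac1a\}=\bigcap_{b>a}D_b$.

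It remains to identify this intersection with $D_a$. Let $\mathfrak m\subset R_\infty$ be the ideal generated by the roots of $x$. Then $R_\infty/\mathfrak m=\Lambda$ and $\mathfrak m\otimes_{R_\infty}\Lambda=0$. The intersection is the motive of $B=R_\infty/x^a\mathfrak m$. Put $B'=R_\infty/x^a$ and consider the square of $R_\infty$-algebras
\[\begin{array}{ccc}
B&\longrightarrow&B'\\
\downarrow&&\downarrow\\
B\otimes_{R_\infty}\Lambda&\longrightarrow&B'\otimes_{R_\infty}\Lambda.
\end{array}\]
It is a pullback, because the fiber of $B\to B'$ is $\Lambda\simeq\Lambda\otimes_{R_\infty}\Lambda$. Its lower right corner is the tensor product over $B$ of the two adjacent corners. Localizing invariants send squares with these two properties to pullbacks, and this holds linearly over any commutative base \cite[Section 1]{LT}. The bottom map is $\Lambda\to\Lambda\kos0$, which is an equivalence on motives by Lemma \ref{lm:koszul}. Hence so is the top map.
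\end{proof}

A function $f$ on $X$ with a compatible system of $\ell$-power roots defines a map $X\to\Spec(R_\infty)$, and we write $\tv(f)$ for the pullback of $\tv$. By uniqueness, $\tv(f^c)=c\,\tv(f)$ for $c\in S$.

\begin{lm}\label{lm:add}
Over $\Lambda[x^{1/\ell^\infty},y^{1/\ell^\infty}]$ we have $\tv(xy)=\tv(x)+\tv(y)$.
\end{lm}
\begin{proof}
Let $a,b,c\in S$. Let $N$ be a large power of $\ell$, and put $s=x^{a/N}$ and $t=y^{b/N}$.

Suppose that $\frac1c<\frac1a+\frac1b$. There are integers $0\leq i\leq cN/a$ and $0\leq j\leq cN/b$ with $i+j=N$. Then $s^it^j$ divides $(xy)^c$, so Lemma \ref{lm:blowup}(1) gives
\[\{\tv(x)\geq\tfrac1a\}\cap\{\tv(y)\geq\tfrac1b\}\subset\{\tv(xy)\geq\tfrac1c\}.\]
Suppose instead that $\frac1c>\frac1a+\frac1b$. There are integers $i\geq cN/a$ and $j\geq cN/b$ with $i+j=N$. Then $(xy)^c$ divides $s^it^j$, and the same lemma gives
\[\{\tv(xy)\geq\tfrac1c\}\subset\{\tv(x)\geq\tfrac1a\}\cup\{\tv(y)\geq\tfrac1b\}.\]
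Finally, $\tv(xy)\geq\tv(x)$ and $\tv(xy)\geq\tv(y)$ by divisibility.

It follows that each $(\alpha,\beta,\gamma)\in[0,\infty]^3$ with $\gamma\neq\alpha+\beta$ has a neighborhood whose preimage under $(\tv(x),\tv(y),\tv(xy))$ is empty. This is the claim.
\end{proof}

\subsection{Descent}
The function $\tv$ is defined using a choice of roots. We now show that $\min(1,\tv)$ descends to $R$. This is the reason for the truncation in the definition of $\B(A)$.

\begin{lm}\label{lm:descent}
The map $\one\to\U(R_\infty)$ has a retraction in $\M_R$, and
\[\M_R\simeq\lim_{[n]\in\Delta}\M_{R_\infty^{\otimes_R(n+1)}}.\]
\end{lm}
\begin{proof}
Restriction of scalars gives maps $t_k:\U(\Lambda[x^{1/\ell^k}])\to\one$, with $t_0$ the identity. Each step of the tower of roots is free of rank $\ell$, so $t_{k+1}$ restricts to $\ell t_k$. The maps $\ell^{-k}t_k$ therefore extend to the sequential colimit $\U(R_\infty)$, and this is the retraction.

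Write $\pi$ for $\Spec(R_\infty)\to\Spec(R)$. By the dual of \cite[Corollary 4.7.5.3]{HA}, the second claim follows from three conditions: base change for the pushforwards in the Čech nerve, conservativity of $\pi^*$, and preservation by $\pi^*$ of totalizations of $\pi^*$-split cosimplicial objects. The first holds because $\pi$ is flat, and the second follows from the retraction. For the third, suppose that $\pi^*M^\bullet$ is split. Then $M^\bullet$ is a retract of the split cosimplicial object $\pi_*\pi^*M^\bullet$, so its totalization is preserved by $\pi^*$.
\end{proof}

\begin{thm}\label{thm:val}
To each function $f$ on a scheme $X$ one can attach a continuous map $v(f):\Sm(\M_X)\to[0,1]$, compatibly with pullback, such that:
\begin{enumerate}
\item $v(f)=\min(1,\tv(f))$ if $f$ has a compatible system of $\ell$-power roots;
\item $v(fg)=\min(1,v(f)+v(g))$;
\item $v(f+g)\geq\min(v(f),v(g))$;
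\item $\{v(f)=1\}=D(f)$ and $\{v(f)=0\}=\U(X[\frac1f])$.
\end{enumerate}
In particular $v(0)=1$, $v(1)=0$, and $D(f^m)=\{v(f)\geq\frac1m\}$.
\end{thm}
\begin{proof}
By Lemma \ref{lm:descent}, the closed subspaces of $\Sm(\M_R)$ are the closed subspaces of $\Sm(\M_{R_\infty})$ whose two pullbacks to $R_\infty\otimes_RR_\infty$ agree. To descend $\min(1,\tv)$, it thus suffices to check this condition for $D_a$ with $a\geq1$. Write $a=b/N$ with $N$ a power of $\ell$ and $b\geq N$. Let $s$ and $t$ be the two images of $x^{1/N}$ in $R_\infty\otimes_RR_\infty$. Since $s^N=t^N$, Lemma \ref{lm:blowup}(2) gives $D(s^b)\subset D(t^b)$, and equality follows by symmetry.

This defines $v(x)$ over $R$. We define $v(f)$ by pulling back along $x\mapsto f$. Claim (1) and the first half of (4) hold by construction. It suffices to prove the remaining claims in the universal cases.

Claim (2) can be checked over $\Lambda[x^{1/\ell^\infty},y^{1/\ell^\infty}]$, which is conservative over $\Lambda[x,y]$ by the retraction of Lemma \ref{lm:descent}. There it follows from Lemma \ref{lm:add}. In particular, $v(f)\leq v(g)$ whenever $f$ divides $g$. Claim (3) can be checked on the two charts of the blow-up of $(x,y)$, and on each chart either $x$ or $y$ divides $x+y$.

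Finally, let $W=\{v(x)=0\}$. The algebra $\U(R[\frac1x])$ is disjoint from every $D(x^m)$, so it is contained in $W$. For the converse we use the standard equivalence
\[\operatorname*{colim}_m\Coh(R_m)\simeq\Perf_x(R).\]
Indeed, both sides are generated by $\Lambda=R/x$, and $\operatorname{colim}_m\Ext^*_{R_m}(\Lambda,\Lambda)\cong\Ext^*_R(\Lambda,\Lambda)$. The motive $\U(\Coh(R_m))$ is a $D(x^m)$-module, so its tensor product with $W$ vanishes. Hence $W\otimes\U(\Perf_x(R))=0$, which says that $W\subset\U(R[\frac1x])$.
\end{proof}

\section{The Berkovich space of a category of motives}\label{sec:berk}
We first describe $\B(A)$ in terms of a presentation.

\begin{lm}\label{lm:presentation}
Let $A=P/I$, where $P$ is a polynomial $\Lambda$-algebra on any set of variables. Then $\B(A)$ consists of the functions $\min(1,w)$, where $w$ is a valuation on $P$ with $w(I)\geq1$. In particular, $\B(A)$ is closed in $[0,1]^A$.
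\end{lm}
\begin{proof}
A map $A\to V/\varpi$ lifts to a map $P\to V$, and this gives $w$. Conversely, $w$ extends to the fraction field of $P/w^{-1}(\infty)$. Let $V$ be the valuation ring of an extension of this valued field which contains an element $\varpi$ of valuation $1$. Then $P\to V/\varpi$ factors through $A$. Finally, the valuations with $w(I)\geq1$ form a closed subset of the compact space $[0,\infty]^P$, so their image is closed.
\end{proof}

A product of compact Hausdorff spaces is also their product as locales \cite[III.1]{Joh}. The functions $v(f)$ therefore assemble into a map
\[\nu_A:\Sm(\M_A)\to[0,1]^A,\]
which is natural in $A$. Let $\B'(A)$ be its closed image, that is, the complement of the largest open subset with empty preimage. The map $\nu_A$ factors through $\B'(A)$. Every $v\in\B'(A)$ satisfies $v(0)=1$, $v(1)=0$ and the relations (2) and (3) of Theorem \ref{thm:val}, since these are closed conditions.

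\subsection{Every point is a valuation}
We use Gabber's theorem on alterations \cite[Theorems 2.1 and 2.4]{IT} in the following form. Let $X$ be an integral affine scheme which is of finite type over a field of characteristic $\neq p$, or flat and of finite type over $\Lambda$, and let $a$ be a nonzero function on $X$. Then there are a regular integral scheme $Y$ and a projective, generically finite map $Y\to X$ of degree prime to $p$, such that the zero locus of $a$ on $Y$ is contained in a strict normal crossings divisor.

\begin{prop}\label{prop:upper}
For every ring $A$ we have $\B'(A)\subset\B(A)$.
\end{prop}
\begin{proof}
Write $A=P/I$ as in Lemma \ref{lm:presentation}. A point of $\B'(A)$ restricts to a point of $\B'(P)$ which is equal to $1$ on $I$. By that lemma, we may therefore assume $A=P$.

Let $v\in\B'(P)$. Since $\B(P)$ is closed, it suffices to find, for any nonzero $a_1,\dots,a_n\in P$, a valuation $w$ on $P$ with $v(a_i)=\min(1,w(a_i))$ for all $i$. The $a_i$ involve finitely many variables, and a valuation on the subring generated by those variables extends to $P$ by setting the others to zero. So we may assume that $P$ is of finite type.

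Apply Gabber's theorem to $a_1\cdots a_n$, and cover $Y$ by finitely many affine opens $\Spec(A_j)$. The family $P\to A_j$ is conservative by Lemma \ref{lm:covers}. The union of the images of the compact sets $\B'(A_j)$ in $[0,1]^P$ is closed. Its complement has empty preimage over each $A_j$, hence over $P$. Thus $v$ extends to a point of some $\B'(A_j)$, which we still call $v$.

By relations (2) and (3), the set $\mathfrak q=\{a\in A_j:v(a)>0\}$ is a prime ideal. Choose $y_1,\dots,y_d\in\mathfrak q$ which form a regular system of parameters of $(A_j)_{\mathfrak q}$, such that each $a_i$ is a unit times a monomial $\prod_ky_k^{n_{ik}}$ in this local ring. Since $v$ vanishes outside $\mathfrak q$, clearing denominators and applying (2) gives
\[v(a_i)=\min\Big(1,\sum_kn_{ik}\,v(y_k)\Big).\]
Now take for $w$ the restriction to $P$ of the monomial valuation of the regular local ring $(A_j)_{\mathfrak q}$ which gives $y_k$ the weight $v(y_k)$.
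\end{proof}

\subsection{Every valuation is a point}
\begin{prop}\label{prop:lower}
For every $v_0\in\B(A)$, the idempotent algebra $\nu_A^{-1}(v_0)$ is nonzero.
\end{prop}
\begin{proof}
Let $v_0$ come from $A\to V/\varpi$, and let $w$ be the valuation of $V$. We may assume that the fraction field of $V$ is algebraically closed. Then $V$ is strictly henselian. By Gabber--Suslin rigidity \cite{Gab,Sus}, the three rings $V$, $V[\frac1\varpi]$ and $V/\varpi$ all have $K(1)$-local $K$-theory $\KU_p$.

Choose compatible $\ell$-power roots of $\varpi$, and consider the closed subspace
\[F=\{\tv(\varpi)=1\}\subset\Sm(\M_V).\]
We claim that $F\neq0$. Otherwise $\Sm(\M_V)$ is the disjoint union of the closed subspaces $\{\tv(\varpi)\leq1\}$ and $\{\tv(\varpi)\geq1\}$. The first contains $\U(V[\frac1\varpi])$ and the second is $\U(V/\varpi)$, so both are nonzero. This gives a nontrivial idempotent in $\pi_0\KK(\one)=\pi_0\KU_p=\Z_p$, which is impossible.

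On $F$ we have $v(\varpi^c)=\min(1,c)$ for all $c\in S$. An element $a\in V$ is divisible by $\varpi^c$ if $c\leq w(a)$, and divides $\varpi^c$ if $c\geq w(a)$. It follows that $v(a)$ is constant on $F$, with value $\min(1,w(a))$.

Let $i:\Spec(V/\varpi)\to\Spec(V)$ be the inclusion. Since $F\subset D(\varpi)$, we have $i_*i^*F\simeq F\otimes D(\varpi)\simeq F$, so $i^*F\neq0$. By the previous paragraph, $i^*F$ is contained in the pullback of $\nu_A^{-1}(v_0)$ along $A\to V/\varpi$. Hence $\nu_A^{-1}(v_0)\neq0$.
\end{proof}

We can now prove Theorem \ref{thmA}.

\begin{thm}\label{thm:main}
There is a unique natural family of maps $\nu_A:\Sm(\M_A)\to\B(A)$ such that the preimage of $\{v(f)=1\}$ is $\U(A\kos f)$. The preimage of $\{v(f)=0\}$ is $\U(A[\frac1f])$, and every fiber is nonempty. For closed subsets $Z,Z'\subset\B(A)$, we have $\nu_A^{-1}Z\subset\nu_A^{-1}Z'$ if and only if $Z\subset Z'$.
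\end{thm}
\begin{proof}
Existence and the description of the preimages follow from Theorem \ref{thm:val} and Proposition \ref{prop:upper}. The fibers are nonempty by Proposition \ref{prop:lower}. The last claim follows by considering the fiber over a point of $Z\setminus Z'$.

By naturality and Lemma \ref{lm:descent}, any such family is determined by its coordinate $v(x)$ over $R_\infty$. Let $N$ be a power of $\ell$ and let $b\geq N$. In $\B(R_\infty)$ we have
\[\{v(x)\geq N/b\}=\{v(x^{1/N})\geq1/b\}=\{v(x^{b/N})=1\}.\]
The preimages of these sets are prescribed, and the numbers $N/b$ are dense in $[0,1]$. This proves uniqueness.
\end{proof}

\begin{cor}\label{cor:closure}
Let $A$ be smooth over $\Lambda$ or over a field of characteristic $0$. The motives of $A\kos(f_1,\dots,f_r)$ and $A\kos(g_1,\dots,g_s)$ are equivalent in $\M_A$ if and only if the ideals $I=(f_i)$ and $J=(g_j)$ have the same integral closure.
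\end{cor}
\begin{proof}
The two motives are the idempotent algebras $\bigcap_iD(f_i)$ and $\bigcap_jD(g_j)$. Two idempotent algebras which are equivalent as objects have the same modules, so they are equal as subspaces. By Theorem \ref{thm:main}, this happens exactly when the subsets $\{v(I)=1\}$ and $\{v(J)=1\}$ of $\B(A)$ agree.

The ring $A$ is formally smooth over $\Lambda$, so every map $A\to V/\varpi$ lifts to the completion of $V$. Thus $\B(A)$ consists of the functions $\min(1,w)$ for valuations $w$ on $A$. The condition becomes: $w(I)\geq1$ if and only if $w(J)\geq1$, where $w(I)=\min_iw(f_i)$. Since valuations can be rescaled, this means that $w(I)=w(J)$ for all $w$. We conclude by the valuative criterion for integral closure in noetherian rings \cite[Section 6.8]{HS}.
\end{proof}

\section{$K(1)$-local $K$-theory along the valuation}\label{sec:K}
We will use nil-invariance in the following form. A map of connective $\mathbb E_1$-$\Lambda$-algebras which is surjective on $\pi_0$ with nilpotent kernel induces an equivalence on $L_{K(1)}K$. This follows from the Dundas--Goodwillie--McCarthy theorem \cite{DGM}, since topological cyclic homology vanishes modulo $p$ on such algebras.

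\subsection{The failure of cellularity}
We now prove Theorem \ref{thmB}.

\begin{thm}\label{thm:noncell}
Let $A$ be a noetherian ring which is not a finite product of fields. There is a nonzero $\Phi\in\M_A$ whose pullback to every field is zero, and such that $\KK(\Phi\otimes\U(B))=0$ whenever $B$ is an $A$-scheme or a connective $\mathbb E_1$-$A$-algebra. The motives of these $B$ do not generate $\M_A$ under colimits and shifts.
\end{thm}
\begin{proof}
By Nakayama's lemma, $A$ has a maximal ideal $\mathfrak m$ with $\mathfrak m\neq\mathfrak m^2$. So $A$ has a local quotient of length $2$. By the Cohen structure theorem, this quotient is $V/t^2$ for a discrete valuation ring $V$ with uniformizer $t$. Take $\varpi=t^2$ and let $f\in A$ lift $t$. We obtain a point of $\B(A)$ with $v(f)=\frac12$. By Theorem \ref{thm:main}, the idempotent algebra $W=\{v(f)=\frac12\}$ is nonzero.

Let $\Phi$ be the fiber of $D(f^2)\to D(f)$. Over a field, $f$ is either zero or a unit, and in both cases this map is an equivalence by Lemma \ref{lm:koszul}. If $B$ is a connective algebra, then $\KK(\Phi\otimes\U(B))$ is the fiber of
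\[L_{K(1)}K(B\otimes_AA\kos f^2)\to L_{K(1)}K(B\otimes_AA\kos f),\]
which vanishes by nil-invariance. The case of schemes follows by Zariski descent.

On the other hand, $W$ is contained in $D(f^2)$ and is disjoint from $D(f)$. So $\Phi\otimes W\simeq W$, and in particular $\Phi\neq0$. The unit of the nonzero algebra $W$ is a nonzero class in $\pi_0\KK(W)$. Thus the colimit-preserving functor $\KK(\Phi\otimes-)$ vanishes on all the $\U(B)$ but not on $W$.
\end{proof}

\subsection{Tubes and their boundaries}
Quillen's dévissage theorem will be applied through the following lemma.

\begin{lm}\label{lm:factor}
Let $Y$ be a regular noetherian scheme and let $s$ be a function on $Y$ which is a nonzerodivisor. Put $C_m=\U(\Coh(\OO_Y/s^m))$, and let $\epsilon:C_m\to\one$ be induced by the pushforward. If $M$ is a $D(s^m)$-module, then every map $g:M\to\one$ factors through $\epsilon:C_{m+1}\to\one$.
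\end{lm}
\begin{proof}
Pull back the object $\delta$ of Proposition \ref{prop:tc} along $x\mapsto s$, and apply the functor $\Coh(R_{m+1})\otimes_R\Perf(Y)\to\Coh(\OO_Y/s^{m+1})$. This gives a map $\delta:\one\to C_{m+1}\otimes D(s^m)$ whose composite with $\epsilon$ is the unit of $D(s^m)$. The desired lift of $g$ is
\[M\xrightarrow{\ \delta\ }C_{m+1}\otimes D(s^m)\otimes M\simeq C_{m+1}\otimes M\xrightarrow{\ g\ }C_{m+1}.\qedhere\]
\end{proof}

The next result is Theorem \ref{thmC}.

\begin{thm}\label{thm:tubes}
Let $A$ be a smooth domain over a field of characteristic $\neq p$, let $f\in A$ be nonzero, and let $0<r<1$. The restriction maps
\[\KK\{v(f)\geq r\}\to L_{K(1)}K(A/f),\qquad\KK\{v(f)\leq r\}\to L_{K(1)}K(A[\tfrac1f])\]
are equivalences. Moreover $\KK\{v(f)=r\}\simeq L_{K(1)}K(A^h[\frac1f])$ as spectra.
\end{thm}
\begin{proof}
For the first map, passing to filtered colimits reduces us to $r=\frac1a$ with $a\in S$. By Lemma \ref{lm:descent}, the map is a retract of the corresponding map over $A_\infty=A\otimes_RR_\infty$, where $x\mapsto f$. That map is
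\[L_{K(1)}K(A_\infty/f^a)\to L_{K(1)}K(A_\infty/f),\]
which is an equivalence by nil-invariance.

For the second map, put $O_r=\{v(f)>r\}$, so that $O_0=\U(\Perf_f(A))$. Put also $\KK_*(M)=\pi_*(\KK(M)/p)$, a functor which preserves filtered colimits. Taking complements, we must show that $\KK_*(O_r)\to\KK_*(O_0)$ is bijective.

The motive $\U(\Coh(A/f))$ is a module over $D(f)\subset O_r$, so its map to $O_0$ factors through $O_r$. By dévissage, this map to $O_0$ is an isomorphism on $\KK_*$. This proves surjectivity.

Let $y$ be in the kernel. Since $O_r$ is the filtered union of the $O_{r'}$ for $r<r'<1$, the class $y$ comes from some $\KK_*(O_{r'})$. Choose a power $N$ of $\ell$ and an integer $m$ with
\[r<\frac N{m+1}<\frac Nm\leq r'.\]
The ring $A[s]/(s^N-f)$ has rank $N$ over $A$, so one of its reduced irreducible components has degree prime to $p$. Applying Gabber's theorem to this component, we find $\pi:Y\to\Spec(A)$ as in Lemma \ref{lm:covers}(2), with $Y$ regular and integral, and a function $s$ on $Y$ with $s^N=f$. By Theorem \ref{thm:val}, over $Y$ we have
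\[\pi^*O_{r'}\subset\{v(f)\geq\tfrac Nm\}=D(s^m),\qquad D(s^{m+1})=\{v(f)\geq\tfrac N{m+1}\}\subset\pi^*O_r.\]
By the first inclusion and Lemma \ref{lm:factor}, the map $\pi^*O_{r'}\to\one$ factors through $C_{m+1}$. By the second, $\epsilon:C_{m+1}\to\one$ factors through $\pi^*O_r$. Lifts to an open subspace are unique, so the canonical maps factor as
\[\pi^*O_{r'}\to C_{m+1}\to\pi^*O_r\to\pi^*O_0.\]
The map $\KK_*(C_{m+1})\to\KK_*(\pi^*O_0)$ is an isomorphism by dévissage on $Y$. Since $\pi^*y$ comes from $\KK_*(C_{m+1})$ and vanishes in $\KK_*(\pi^*O_0)$, it is zero. The retraction of Lemma \ref{lm:covers}(2) then gives $y=0$.

Finally, the closed subspaces $\{v(f)\geq r\}$ and $\{v(f)\leq r\}$ cover $\Sm(\M_A)$. Hence $\KK\{v(f)=r\}$ is the pushout of spectra
\[L_{K(1)}K(A/f)\leftarrow L_{K(1)}K(A)\to L_{K(1)}K(A[\tfrac1f]).\]
By Gabber rigidity \cite{Gab}, we may replace $A/f$ by $A^h$. Since $\Perf_f(A)\simeq\Perf_f(A^h)$, the localization sequences identify the pushout with $L_{K(1)}K(A^h[\frac1f])$.
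\end{proof}

\section{Examples}\label{sec:ex}
In this section $k=\Qbar$.

\subsection{The affine line and the dual numbers}
A truncated valuation on $k[x]$ is determined by its values on the elements $x-a$ for $a\in k$. At most one of these values is nonzero, since their differences are units. So $\B(k[x])$ is a star with one edge $[0,1]$ for each $a\in k$.

By Theorem \ref{thm:main}, the motive of the center is $\U(k(x))$, and the motive of the tip of an edge is $\U(k[x]/(x-a))$. By Theorem \ref{thm:tubes}, each interior point of an edge has a motive with $K$-theory
\[L_{K(1)}K(k[x]^h[\tfrac1x])\simeq\KU_p\oplus\Sigma\KU_p.\]
The pullback of this motive to any field is zero, since truncated valuations on a field take only the values $0$ and $1$.

Now let $A=k[x]/x^2$, so that $\B(A)=[\frac12,1]$. For $\frac12\leq r<1$, let $W_r\in\M_A$ be the motive of the point $r$. Its pushforward to $k[x]$ is $\{v(x)=r\}\cap D(x^2)=\{v(x)=r\}$. We thus obtain a continuum of idempotent algebras over the dual numbers with
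\[\KK(W_r)\simeq\KU_p\oplus\Sigma\KU_p,\qquad W_r\otimes\U(k)=0,\qquad W_r\otimes W_{r'}=0\quad\text{for }r\neq r'.\]

\begin{cor}
There is a $k[x]/x^2$-linear category $C$ for which
\[L_{K(1)}K(C)\to L_{K(1)}K(C\otimes_{k[x]/x^2}k)\]
is not an equivalence.
\end{cor}
\begin{proof}
Otherwise $\KK(M)\to\KK(M\otimes\U(k))$ would be an equivalence on a family of generators of $\M_A$, hence for all $M$. This fails for $M=W_r$.
\end{proof}

\subsection{The node}
The same phenomenon occurs over reduced rings. Let $A=k[x,y]/(xy)$. The map $A\to k[t]/t^2$ which sends both $x$ and $y$ to $t$ gives a point of $\B(A)$ with $v(x)=v(y)=\frac12$. Its motive $W$ is a nonzero algebra. Its pullback to each of the two branches is zero, because $v(x)=1$ or $v(y)=1$ there.

\begin{cor}
There is an $A$-linear category $C$ for which the map
\[L_{K(1)}K(C)\to L_{K(1)}K(C\otimes_Ak[x])\times_{L_{K(1)}K(C\otimes_Ak)}L_{K(1)}K(C\otimes_Ak[y])\]
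is not an equivalence. In particular, $K(1)$-local $K$-theory with coefficients in a linear category does not satisfy cdh descent on the base.
\end{cor}
\begin{proof}
Both sides extend to colimit-preserving functors on $\M_A$. On $W$, the source is nonzero and the target is zero.
\end{proof}

\end{document}
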